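\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\one}{\mathbf 1}

\title{Convergence to the Brownian and stable trees for branching Markov processes conditioned on their exact size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorems of Aldous and Duquesne on size-conditioned Galton--Watson trees to critical branching processes with an arbitrary type space. We find the asymptotic probability that the total size equals $n$, and show that on this event the rescaled genealogical tree converges to the Brownian or stable tree. For a positive Harris recurrent spine and finite variance, both statements hold along a set of sizes of density one with no further hypothesis. They hold along all admissible sizes under a tail condition whose exponent, $3/2$ in the Brownian case, is sharp. The results cover the continuous time non-local branching processes studied by Horton and Powell.
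\end{abstract}

\section{Introduction}

\subsection{Branching Markov processes}

Let $E$ be a standard Borel space of types. An individual of type $x$ receives a weight $w\in\{0,1,2,\dots\}$ and a finite list $x_1,\dots,x_N$ of types for its children. The weight and the list may be dependent, their joint law is a measurable function of $x$, and individuals act independently given their types. We write $T$ for the family tree and $\PP_x$ for its law when the root has type $x$. A vertex $v$ has type $X_v$, weight $w_v$ and height $\hgt(v)$, and $T_v$ is the subtree rooted at $v$. The \emph{size} and height of the tree are
\[
|T|=\sum_{v\in T}w_v,\qquad H(T)=\sup_{v\in T}\hgt(v).
\]
With $w=1$ the size is the total progeny. Other weights count the leaves, or the individuals with types in a given set. Our subject is the tree on the event $\{|T|=n\}$.

The assumptions concern excursions of the population away from a measurable set $C\subset E$. The \emph{block} $B$ is the set of vertices $v$ such that no vertex on the path from the root to $v$, the root excepted, has its type in $C$. The \emph{exit line} $\cL$ consists of the children of vertices of $B$ that are not themselves in $B$. Their types lie in $C$. Set
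\[
Y=\sum_{v\in B}w_v,\qquad Z=\#\cL,\qquad D=\max_{v\in B\cup\cL}\hgt(v),\qquad Mf(x)=\EE_x\Big[\sum_{v\in\cL}f(X_v)\Big].
\]
Throughout, $\|\cdot\|$ is the supremum norm on $C$, or the associated operator norm.

\begin{ass}\label{A:main}
The block is $\PP_x$-almost surely finite for each $x\in C$, and the following hold.
\begin{description}[leftmargin=1.5em]
\item[(MOM)] $\sup_{x\in C}\EE_x\big[Y+\sum_{v\in\cL}\hgt(v)\big]<\infty$.
\item[(PF)] There are a function $\vp$ on $C$, bounded above and away from zero, and a finite measure $\tp$ on $C$ with $\tp(\vp)=1$, such that
\[
\sup_{\|f\|\le1}\|M^kf-\tp(f)\vp\|\to0,\qquad k\to\infty.
\]
Moreover $m:=\EE_{\tp}[Y]>0$, where $\EE_{\tp}=\int\tp(dx)\EE_x$.
\item[(STAB)] The function
\[
\psi(a)=\EE_{\tp}\Big[\prod_{v\in\cL}(1-a\vp(X_v))-1+a\sum_{v\in\cL}\vp(X_v)\Big],\qquad 0<a<1/\|\vp\|,
\]
is positive and regularly varying at $0$ with index $\alpha\in(1,2]$, and
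\[
\sup_{x\in C}\EE_x[(aZ)^2\wedge aZ]=O(\psi(a)),\qquad a\to0.
\]
\end{description}
\end{ass}

For small $s>0$ define $a(s)$ by $\psi(a(s))=ms$, and extend it by a constant to larger $s$. For large real $n$ put
\[
a_n=a(1/n),\qquad b_n=\frac{na_n}{m}=\frac{a_n}{\psi(a_n)},\qquad \ell=\EE_{\tp}\Big[\sum_{v\in\cL}\hgt(v)\vp(X_v)\Big].
\]
Then $a_n$ and $b_n$ vary regularly with indices $-1/\alpha$ and $1-1/\alpha$. Two more conditions are needed for the strongest conclusions.

\begin{ass}\label{A:extra}\leavevmode
\begin{description}[leftmargin=1.5em]
\item[(TAIL)] For some $\beta\in[0,1)$, $\ \sup_{x\in C}\EE_x[(1+Z)^{-\beta};\,Y>n]=o(a_n/n)$.
\item[(HT)] $\sup_{x\in C}\PP_x(D>b_n)=o(1/n)$.
\end{description}
\end{ass}

Let us explain these conditions. (PF) expresses criticality, but only for the process watched on $C$. On the whole of $E$ the eigenfunction may be unbounded and the mixing may be slow. (STAB) holds with $\alpha=2$ if $\sup_{x\in C}\EE_x[Z^2]<\infty$ and $\psi>0$. In that case (TAIL) holds if $\PP_x(Y>n)=o(n^{-3/2})$ uniformly on $C$, and (HT) says that $\PP_x(D>t)=o(t^{-2})$ uniformly on $C$. Condition (TAIL) prevents a single block from carrying the size, and (HT) excludes long thin branches. For any $\alpha$, (TAIL) holds with $\beta$ close to $1$ whenever $Y/(1+Z)$ is bounded.

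We always take the type of the root in $C$. To start from another point, give the root a private copy of that type, which no child ever has, and add the copy to $C$. This is allowed when its block is finite, has $\EE[Z]>0$ and obeys the bounds above.

Two cases are easy to check. If the mean kernel itself satisfies (PF), take $C=E$, so that $Y=w$, $Z=N$ and $D\le1$; for bounded weights Assumption \ref{A:extra} is then automatic. If $E$ is countable one may take $C$ to be a single type, and the convergence in (PF) reduces to $\EE[Z]=1$.

\subsection{Main results}

Let $d(x)$ be the largest integer such that $|T|$ lies $\PP_x$-almost surely in one coset of $d(x)\mathbb Z$, and let $\cN_x$ be the set of positive integers in this coset. Lemma \ref{lem:span} shows that $d(x)$ equals a constant $d$ for $\tp$-almost every $x$, and for every $x$ if $d=1$.

Let $\cT_n$ be the rooted tree $T$ under $\PP_x(\,\cdot\mid|T|=n)$, with graph distances divided by $\ell b_n$ and with the probability measure $n^{-1}\sum_vw_v\delta_v$. Let $\cT^\alpha$ be the stable tree of mass one with branching mechanism $y\mapsto y^\alpha$ (Section \ref{sec:mm}). Put $\kappa=1/(\alpha\Gamma(1-1/\alpha))$.

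\begin{thm}\label{thm:main}
Suppose that Assumption \ref{A:main} holds, and let $x\in C$ satisfy $d(x)=d$.
\begin{enumerate}[label=(\roman*)]
\item Under {\rm(TAIL)}, as $n\to\infty$ in $\cN_x$,
\begin{equation}\label{eq:llt}
\PP_x(|T|=n)\sim d\kappa\,\vp(x)\,\frac{a_n}{n},
\end{equation}
and $\cT_n\to\cT^\alpha$ in distribution for the Gromov-weak topology.
\item Under {\rm(TAIL)} and {\rm(HT)}, the convergence holds for the Gromov--Hausdorff--Prokhorov topology.
\item Under Assumption \ref{A:main} alone, the conclusions of (i) hold along a subset of $\cN_x$ of relative density one.
\end{enumerate}
\end{thm}

In the finite variance case the set $C$ can be removed from the statement. Let $M_0f(x)=\EE_x[\sum_{i\le N}f(x_i)]$ be the mean kernel on $E$. Suppose that there are a function $\vp_0:E\to(0,\infty)$ and a probability measure $\tp_0$ with $M_0\vp_0=\vp_0$, $\tp_0M_0=\tp_0$ and $\tp_0(\vp_0)=1$. The \emph{spine chain} has kernel $M_0(x,dy)\vp_0(y)/\vp_0(x)$. Set
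\[
m_0=\EE_{\tp_0}[w],\qquad \sigma^2=\EE_{\tp_0}\Big[\sum_{i\ne j}\vp_0(x_i)\vp_0(x_j)\Big].
\]
Let $\cT_{2\mathbf e}$ be Aldous' continuum random tree (CRT), coded by twice a normalised Brownian excursion.

\begin{thm}\label{thm:fv}
Suppose that the spine chain is Harris recurrent and that $m_0,\sigma^2\in(0,\infty)$. Then $d(x)$ equals a constant $d$ for $\tp_0$-almost every $x$. Consider the statements
\begin{equation}\label{eq:fv}
\PP_x(|T|=n)\sim d\,\vp_0(x)\sqrt{\frac{m_0}{2\pi\sigma^2}}\;n^{-3/2},\qquad
\frac{\sigma\sqrt{m_0}}{\sqrt n}\,T\ \overset{d}{\longrightarrow}\ \cT_{2\mathbf e}\ \text{ given }|T|=n.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item For $\tp_0$-almost every $x$, they hold along a subset of $\cN_x$ of relative density one, for the Gromov-weak topology.
\item Suppose also that $\vp_0$ and $x\mapsto\EE_x[(w+N)^2]$ are bounded, and that
\begin{equation}\label{eq:unif}
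\sup_{x\in E}\ \sup_{|f|\le1}\big|\vp_0(x)^{-1}M_0^kf(x)-\tp_0(f)\big|\to0,\qquad k\to\infty.
\end{equation}
Then for every $x$ with $d(x)=d$ they hold along all of $\cN_x$, for the Gromov--Hausdorff--Prokhorov topology.
\end{enumerate}
\end{thm}

Consider now the continuous time model of Horton and Powell \cite{HP}. Particles follow a Markov process, possibly with killing. At rate $\gamma(x)$, a particle at $x$ is replaced by particles at $x_1,\dots,x_N$, chosen from a law with expectation $\mathcal E_x$. Let $|T|$ be the total number of particles. The genealogical tree has the lifetimes as edge lengths and carries equal masses at the deaths of the particles.

\begin{cor}\label{cor:HP}
Suppose that $\gamma$ and $x\mapsto\mathcal E_x[N^2]$ are bounded. Suppose that the mean semigroup has a bounded invariant function $\vp_0>0$ and an invariant probability measure $\tp_0$, with $\tp_0(\vp_0)=1$, and that it converges as in \eqref{eq:unif}. Put
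\[
m_0=\int\gamma(x)\mathcal E_x[N]\,\tp_0(dx),\qquad
\sigma^2=\int\gamma(x)\mathcal E_x\Big[\sum_{i\ne j}\vp_0(x_i)\vp_0(x_j)\Big]\tp_0(dx).
\]
If $\sigma^2>0$, then the conclusion of Theorem \ref{thm:fv}(ii) holds.
\end{cor}

These hypotheses follow from three of the six assumptions of \cite{HP}, those called (VAR), (PF) and (ERG) there. The last result shows that exceptional sizes do occur, and that $o$ cannot be replaced by $O$ in (TAIL).

\begin{prop}\label{prop:sharp}
There is a process with countably many types and $w=1$ that satisfies the hypotheses of Theorem \ref{thm:fv}(i), Assumption \ref{A:main} and {\rm(HT)}, and has $\PP(Y>n)=O(n^{-3/2})$, but for which both statements in \eqref{eq:fv} fail along $n=2^k+1\in\cN_x$.
\end{prop}

We do not claim that (TAIL) is necessary for each individual process.

\subsection{Literature}

For a single type, convergence of size-conditioned trees is due to Aldous \cite{Aldous} for finite variance and to Duquesne \cite{Duquesne} in the stable case. For finitely many types, convergence to the CRT was proved by Miermont \cite{Miermont} under exponential moments, and by Haas and Stephenson \cite{HS} and Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST} under second moments. Berzunza \cite{Berzunza} studied finitely many types with infinite variance. Some richer models reduce to decorated single-type trees; see Stufler \cite{Stufler}. Square root singularities for infinite systems of analytic equations were studied by Morgenbesser \cite{Morg}.

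For infinite type spaces, the general invariance principles known to us concern forests, or trees conditioned to survive for a long time. They were obtained by de Raph\'elis \cite{dR} for countably many types, by Powell \cite{Powell} for diffusions in bounded domains, by Foutel-Rodier \cite{FR} for general types with all moments, and by Horton and Powell \cite{HP} in continuous time with second moments. Stable genealogies created by the spatial motion appear in \cite{FST}. The event $\{|T|=n\}$ is less likely than the events used in those papers by a factor of order $n$, and Proposition \ref{prop:sharp} shows that a new hypothesis is needed to reach it. The classical route to exact conditioning is the cycle lemma, which needs identically distributed steps. It is not available when no type is ever repeated.

Our proof has two main ingredients. The first is an estimate on second differences of the characteristic function of $|T|$, obtained from the branching equation using only positive operators. The second is a convolution argument: the small subtrees that branch off near the root smooth the size, and so turn an unconditioned limit theorem into a local one.

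Several ideas come from elsewhere. Watching the tree on distinguished types goes back to \cite{Miermont,dR}, and (HT) is the first of the two height conditions in \cite{dR}. Sums over marked vertices are computed in the manner of \cite{HR,FR}. Inducing on a good set, followed by operator perturbation and Fourier analysis, is the method of operator renewal theory \cite{MT12}. The contrast between parts (i) and (iii) of Theorem \ref{thm:main} has a counterpart in the strong renewal theorem \cite{GL,CD}.

\paragraph{Outline of the paper.} Section \ref{sec:prelim} introduces the spine, gives first estimates on the size and recalls the facts we need about stable trees. Section \ref{sec:llt} proves the local limit theorem and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. The other results are proved in Section \ref{sec:app}.

\section{Preliminaries and existing results}\label{sec:prelim}

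Assumption \ref{A:main} is in force in Sections \ref{sec:prelim} and \ref{sec:conv}. The letters $c$ and $A$ denote positive constants that may change from line to line, and $\lesssim$ means inequality up to such a constant. We use Karamata's theorem and Potter's bounds for regularly varying functions \cite{BGT}.

\subsection{Spine decomposition}

The vertices with types in $C$ form a tree under the ancestral order, which we call the \emph{skeleton}. Each skeleton vertex $v$ has its own block, of weight $Y_v$, and its own exit line, which is the set of its skeleton children. Write $g(v)$ for its generation in the skeleton. Let $\Pi f=\tp(f)\vp$. By (PF), $M\vp=\vp$, $\tp M=\tp$ and $\|M^k-\Pi\|\lesssim e^{-ck}$.

Let $\cD_v$ record the blocks and exit lines, with their weights and types, of the strict skeleton ancestors of $v$, together with the position of $v$. The weights of the vertices on the exit lines are not recorded. Members of these exit lines that are off the ancestral line of $v$ are called its \emph{siblings}. Given $\cD_v$, the tree $T_v$ and the subtrees of the siblings are independent, with the laws given by their root types. The spine measure $\PP^*_x$ is defined by
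\begin{equation}\label{eq:mto}
\EE_x\Big[\sum_{g(v)=h}\vp(X_v)f(\cD_v)\Big]=\vp(x)\,\EE_x^*[f(\cD_{v_h})],\qquad h\ge0.
\end{equation}
Under $\PP^*_x$ the types of the spine vertices $v_0,v_1,\dots$ form a uniformly ergodic Markov chain with invariant law $\vp\tp$. By (MOM) and the ergodic theorem,
\begin{equation}\label{eq:lln}
\EE^*_x[\hgt(v_h)]\lesssim h,\qquad \hgt(v_h)/h\to\ell\quad\PP_x^*\text{-almost surely}.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $0\le K_j\le M$ be kernels with $\|M-K_j\|\to0$ and $\eta_j:=\tp((M-K_j)\vp)>0$. Then for large $j$, and uniformly in $h$,
\[
K_j^h=\lambda_j^h\Pi_j+O(e^{-ch}),\qquad\text{where }\ \|\Pi_j-\Pi\|\to0\ \text{ and }\ 1-\lambda_j\sim\eta_j.
\]
In particular $\|K_j^h\|\lesssim e^{-\eta_jh/2}$ and $\|\eta_j(I-K_j)^{-1}-\Pi\|\to0$.
\end{lemma}

\begin{proof}
The number $1$ is a simple eigenvalue of $M$ and the rest of the spectrum lies in a smaller disc, so the decomposition follows from perturbation theory \cite{Kato}. The eigenfunction $\vp_j=\Pi_j\vp$ is real and tends to $\vp$ uniformly. Integrating $K_j\vp_j=\lambda_j\vp_j$ gives $(1-\lambda_j)\tp(\vp_j)=\tp((M-K_j)\vp_j)$. The right side is asymptotic to $\eta_j$ because $M-K_j$ is a positive kernel.
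\end{proof}

Differentiating $\psi$ gives
\begin{equation}\label{eq:der}
\begin{split}
\psi'(a)&=\EE_{\tp}\Big[\sum_{v\in\cL}\vp(X_v)\Big(1-\prod_{v'\in\cL\setminus\{v\}}(1-a\vp(X_{v'}))\Big)\Big],\\
(-1)^j\psi^{(j)}(a)&=\EE_{\tp}\Big[\sum_{v_1,\dots,v_j}\ \prod_{i\le j}\vp(X_{v_i})\prod_{v\in\cL\setminus\{v_1,\dots,v_j\}}(1-a\vp(X_v))\Big],\qquad j\ge2,
\end{split}
\end{equation}
where the last sum is over distinct members of $\cL$. Each derivative is therefore monotone. Hence $y\mapsto\psi(a_ny)/\psi(a_n)$ converges to $\psi_*(y):=y^\alpha$ together with all its derivatives, locally uniformly on $(0,\infty)$.

Let $M_\eps f(x)=\EE_x[(1-\eps)^{Z-1}\sum_{v\in\cL}f(X_v)]$. By (STAB), $\|M-M_\eps\|\lesssim\psi(\eps)/\eps\to0$. By \eqref{eq:der}, $\tp((M-M_\eps)\vp)\ge\psi'(\eps/\|\vp\|)\gtrsim\psi(\eps)/\eps$. So for all sufficiently small $\eps$,
\begin{equation}\label{eq:damp}
\|M_\eps^h\|\lesssim e^{-ch\psi(\eps)/\eps},\qquad \|(I-M_\eps)^{-1}\|\lesssim\eps/\psi(\eps).
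\end{equation}

\subsection{First estimates on the size}

Put $u_s(x)=1-\EE_x[e^{-s|T|}]$ and $G_\theta(x)=\EE_x[e^{i\theta|T|}]$.

\begin{lemma}\label{lem:lap}
For each $x\in C$ the tree is $\PP_x$-almost surely finite, and $\|u_s/a(s)-\vp\|\to0$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
For $0\le u\le1$ let $R(u)=\prod_{v\in\cL}(1-u(X_v))-1+\sum_{v\in\cL}u(X_v)$. This quantity increases with $u$, and $0\le R(u)\le(\|u\|Z)^2\wedge\|u\|Z$.

The survival probability $u$ solves $u=Mu-\EE_\cdot[R(u)]$. Thus $u\le M^ku\to\tp(u)\vp$, and equality holds almost everywhere because the two sides have the same integral. Integrating the equation gives $\EE_{\tp}[R(u)]=0$. Since $\psi>0$, this forces $\tp(u)=0$, and so $u=0$ everywhere.

Decomposing at the exit line,
\begin{equation}\label{eq:us}
u_s(x)=Mu_s(x)-\EE_x[R(u_s)]+\EE_x\Big[(1-e^{-sY})\prod_{v\in\cL}(1-u_s(X_v))\Big].
\end{equation}
So $u_s\le Mu_s+As$. Iterating a large fixed number of times and using (PF) gives $\|u_s\|\lesssim\tp(u_s)+s\to0$. Integrating \eqref{eq:us}, dominated convergence gives
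\begin{equation}\label{eq:bal}
\EE_{\tp}[R(u_s)]\sim ms.
\end{equation}
By (STAB), $\sup_x\EE_x[R(u_s)]\lesssim\psi(\|u_s\|)=o(\|u_s\|)$, and then \eqref{eq:bal} shows that $s=o(\|u_s\|)$. Hence $\|u_s-M^ku_s\|=o(\|u_s\|)$ for each $k$, and by (PF) $u_s=(1+o(1))\tp(u_s)\vp$ uniformly. Monotonicity of $R$ and regular variation turn \eqref{eq:bal} into $\psi(\tp(u_s))\sim ms$. That is, $\tp(u_s)\sim a(s)$.
\end{proof}

By the continuity theorem for Laplace transforms, uniformly in $x\in C$,
\begin{equation}\label{eq:tail}
(1-e^{-t})\,\frac{\PP_x(|T|/n\in dt)}{a_n\vp(x)}\longrightarrow(1-e^{-t})\,\kappa t^{-1-1/\alpha}dt\qquad\text{weakly on }[0,\infty).
\end{equation}
In particular $\PP_x(|T|>n)\lesssim a_n$.

\begin{lemma}\label{lem:span}
The span $d(x)$ equals a constant $d$ for $\tp$-almost every $x$, and divides $d$ for every $x\in C$. If the root has span $d$, then almost surely so has every skeleton vertex. Moreover,
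\begin{equation}\label{eq:G}
\|G_\theta\|\le1-c\,a(|\theta|),\qquad 0<|\theta|\le3\pi/(2d).
\end{equation}
\end{lemma}

\begin{proof}
Spans are finite by \eqref{eq:tail}. Given the block and the types on $\cL$, the size is $Y$ plus a sum of independent terms $|T_v|$. So $d(x)$ divides $d(X_v)$ for all $v\in\cL$, almost surely. Along the stationary spine the span is therefore non-decreasing, hence constant, and ergodicity makes it deterministic. From any $x$ the spine reaches a type of span $d$ with positive probability. This proves the first two sentences.

Let $S,S'$ be independent copies of $|T|$, so that $1-|G_\theta(x)|^2=\EE_x[1-\cos\theta(S-S')]$. For small $\theta$, \eqref{eq:tail} shows that the event $\{1<|\theta|S\le2,\ |\theta|S'\le1/2\}$ has probability at least $c\,a(|\theta|)$. This gives \eqref{eq:G} for $|\theta|\le\theta_0$, say.

On the remaining compact range of $\theta$, the supremum of $|G_\theta(y)|$ is less than $1$ whenever $d(y)=d$. It is therefore at most $1-c$ on a set $C'$ with $\tp(C')>0$. Choose $k$ with $M^k\one_{C'}\ge c$ on $C$. For $1<p<\alpha$, (STAB) gives $\sup_x\EE_x[Z^p]<\infty$, and by convexity the number of vertices in skeleton generation $k$ also has bounded $p$-th moment. By H\"older's inequality, this generation contains a type in $C'$ with probability bounded below. Since $|G_\theta(x)|\le\EE_x[\prod_{g(v)=k}|G_\theta(X_v)|]$, the bound follows.
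\end{proof}

For $j\ge1$ define, with a sum over distinct members of $\cL$,
\[
K_s^{(j)}[f_1,\dots,f_j](x)=\EE_x\Big[e^{-sY}\sum_{v_1,\dots,v_j}\ \prod_{i\le j}f_i(X_{v_i})\prod_{v\in\cL\setminus\{v_1,\dots,v_j\}}(1-u_s(X_v))\Big].
\]
Write $K_s=K_s^{(1)}$. By the branching property,
\begin{equation}\label{eq:Kh}
K_s^hf(x)=\EE_x\Big[\sum_{g(v)=h}e^{-s(|T|-|T_v|)}f(X_v)\Big].
\end{equation}

\begin{lemma}\label{lem:K}
Fix $\lambda>0$, and let $s=\lambda/n$ and $y=\lambda^{1/\alpha}$. Then $\|M-K_s\|\to0$ and $b_n\tp((M-K_s)\vp)\to\psi_*'(y)$. For $j\ge2$ the functions $a_n^j\psi(a_n)^{-1}K_s^{(j)}[\vp,\dots,\vp]$ are uniformly bounded, and their $\tp$-integrals converge to $|\psi_*^{(j)}(y)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lap}, $u_s=(y+o(1))a_n\vp$ uniformly. The norm $\|M-K_s\|$ tends to zero because $Z$ is uniformly integrable and $Y$ is tight, uniformly on $C$. For $j\ge2$, boundedness follows from (STAB) and $t^je^{-ct}\lesssim t^2\wedge t$. Without the factor $e^{-sY}$, the limits of the integrals follow from \eqref{eq:der} by monotonicity. For each $j\ge1$ that factor changes the integral of $K_s^{(j)}[\vp,\dots,\vp]$ by at most
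\[
As\,a_n^{-j}\,\EE_{\tp}\big[Y(a_nZ)^je^{-ca_nZ}\big]=o\big(\psi(a_n)a_n^{-j}\big),
\]
by dominated convergence.
\end{proof}

\subsection{Metric measure spaces and stable trees}\label{sec:mm}

For a rooted metric space with a probability measure, a \emph{test functional} is
\[
\Theta=\text{the mean of $F$(distances between the root and $k$ independent sample points)},
\]
where $k\ge1$ and $F$ is Lipschitz with values in $[0,1]$. Convergence in distribution for the Gromov-weak topology is equivalent to convergence of the expectations of all test functionals \cite{GPW}.

We use the following form of Aldous' leaf-tightness criterion. Suppose that $\cT_n\to\cT^\alpha$ in this sense, and that for each $\eps>0$,
\begin{equation}\label{eq:leaf}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\big(\text{some vertex of $\cT_n$ is farther than $\eps$ from $\cT_n(k)$}\big)=0,
\end{equation}
where $\cT_n(k)$ is the subtree spanned by the root and $k$ sample points. Then the convergence holds for the Gromov--Hausdorff--Prokhorov topology. Indeed, $\cT^\alpha$ is compact with a measure of full support, so a larger finite sample is $\eps$-dense in $\cT_n(k)$ with high probability. It is then $2\eps$-dense in $\cT_n$, which gives the lower mass bound of \cite[Theorem 6.1]{ALW}.

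Let $\mathbb N$ be the excursion measure of the L\'evy tree with mechanism $\psi_*$, and let $\zeta$ be the total mass \cite{DLG}. Then $\mathbb N(\zeta\in dt)=\kappa t^{-1-1/\alpha}dt$. Given $\zeta=t$, the tree is $\cT^\alpha$ with distances multiplied by $t^{1-1/\alpha}$ and masses by $t$. The tree $\cT^2$ is coded by $\sqrt2\,\mathbf e$.

The subtree spanned by the root and $k$ points has a \emph{shape} $\mathbf t$: an unordered tree with $k$ labelled leaves, a root of degree one, and branch points $b$ with $j_b\ge2$ children. Its edges $e$ have lengths $l_e$. By \cite[Theorem 3.2.1]{DLG}, for $\lambda>0$, $y=\lambda^{1/\alpha}$ and $\theta_e\ge0$,
\begin{equation}\label{eq:DLG}
\mathbb N\Big[e^{-\lambda\zeta}\int\one_{\{\text{shape}=\mathbf t\}}\prod_ee^{-\theta_el_e}\Big]=\prod_e\frac1{\psi_*'(y)+\theta_e}\prod_b|\psi_*^{(j_b)}(y)|,
\end{equation}
where the $k$ points are integrated against the mass measure.

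\section{Convergence to the stable tree}\label{sec:conv}

\subsection{The local limit theorem}\label{sec:llt}

\begin{prop}\label{prop:llt}
If {\rm(TAIL)} holds with $O$ in place of $o$, then $\PP_x(|T|=n)\lesssim a_n/n$, uniformly in $x\in C$ with $d(x)=d$. If {\rm(TAIL)} holds, then so does \eqref{eq:llt}.
\end{prop}

\begin{proof}
Let $n\in\cN_x$ and $\omega=\pi/n$. The function $e^{-in\theta}G_\theta(x)$ has period $2\pi/d$, and $e^{\pm in\omega}=-1$. Fourier inversion therefore gives
\begin{equation}\label{eq:inv}
\PP_x(|T|=n)=-\frac d{8\pi}\int_{-\pi/d}^{\pi/d}e^{-in\theta}\big(G_{\theta+\omega}(x)+G_{\theta-\omega}(x)-2G_\theta(x)\big)\,d\theta.
\end{equation}
We bound the integrand using the equation
\begin{equation}\label{eq:fix}
G_\theta(x)=\EE_x\Big[e^{i\theta Y}\prod_{v\in\cL}G_\theta(X_v)\Big].
\end{equation}
Fix $\theta$ with $2\omega\le|\theta|\le\pi/d$. By Lemma \ref{lem:span} we can take $\eps=c\,a(|\theta|)\le1/2$ such that $G_\theta$ and $G_{\theta\pm\omega}$ have norm at most $1-\eps$ and \eqref{eq:damp} applies. Thus
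\[
r:=\|(I-M_\eps)^{-1}\|\lesssim a(|\theta|)/|\theta|.
\]
Put $\Delta_1=|G_{\theta+\omega}-G_\theta|+|G_{\theta-\omega}-G_\theta|$ and $\Delta_2=|G_{\theta+\omega}+G_{\theta-\omega}-2G_\theta|$. Changing the factors in \eqref{eq:fix} one at a time gives $\Delta_1\le M_\eps\Delta_1+2\omega\EE_\cdot[Y]$. Hence $\|\Delta_1\|\lesssim\omega r$.

Next apply Taylor's formula to the product of the $Z+1$ factors in \eqref{eq:fix}, along the straight segments from their values at $\theta$ to their values at $\theta\pm\omega$. The last $Z$ factors stay in the disc of radius $1-\eps$. Add the two expansions. The linear terms from the last $Z$ factors have mean modulus at most $M_\eps\Delta_2$. The linear term from the first factor is at most $4(1\wedge\omega Y)^2(1-\eps)^Z$. Each remainder term contains two first differences. Altogether,
\[
\Delta_2(x)\le M_\eps\Delta_2(x)+A\,\EE_x\big[\big((1\wedge\omega Y)+\omega rZ\big)^2(1-\eps)^Z\big].
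\]
By (STAB), $\EE_x[Z^2(1-\eps)^Z]\lesssim\psi(\eps)/\eps^2\lesssim|\theta|/a(|\theta|)^2$. Also $(1-\eps)^Z\lesssim\eps^{-\beta}(1+Z)^{-\beta}$. Therefore
\begin{equation}\label{eq:D2}
\|\Delta_2\|\lesssim\Omega_n\frac{a(|\theta|)^{1-\beta}}{|\theta|}+\frac{a(|\theta|)}{n^2\theta^2},
\end{equation}
where
\[
\Omega_n=\sup_{x\in C}\EE_x\Big[\frac{(1\wedge Y/n)^2}{(1+Z)^\beta}\Big]\le\frac2{n^2}\int_0^nt\sup_{x\in C}\EE_x[(1+Z)^{-\beta};Y>t]\,dt.
\]
Since $a_t$ has index $-1/\alpha>-1$, Karamata's theorem gives $\Omega_n=o(a_n/n)$ under (TAIL), and $\Omega_n=O(a_n/n)$ under its $O$ version. The function multiplying $\Omega_n$ in \eqref{eq:D2} is integrable at $0$, because $\beta<1$. So for fixed $L\ge2\pi$ and large $n$, the part of \eqref{eq:inv} with $|\theta|>L/n$ has modulus at most
\[
A\Omega_n+AL^{1/\alpha-1}a_n/n.
\]

On the remaining range, \eqref{eq:tail} gives $(1-G_{t/n}(x))/a_n\to\vp(x)(-it)^{1/\alpha}$, uniformly in $x\in C$ and in bounded $t$. So the part of \eqref{eq:inv} with $|\theta|\le L/n$, multiplied by $n/a_n$, converges to a finite limit, uniformly in $x$. This proves the first assertion. Under (TAIL), letting $L\to\infty$ shows that $(n/a_n)\PP_x(|T|=n)$ has a limit along $\cN_x$. Summing over $\cN_x\cap(n,2n]$ and comparing with \eqref{eq:tail} identifies it as $d\kappa\vp(x)$.
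\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent{\bf Outline of the proof.}
\begin{itemize}[leftmargin=4em]
\item[Step 1.] We find the joint scaling limit of the unconditioned tree and its size.
\item[Step 2.] We deduce a sharp lower bound on the event $\{|T|=n\}$, by splitting the tree into one giant subtree and a small remainder whose size has a smooth law. Together with Proposition \ref{prop:llt}, this proves (i) and (iii).
\item[Step 3.] We rule out tall subtrees of small size, which proves (ii).
\end{itemize}
Below, $\Theta_n(T)$ is the test functional $\Theta$ evaluated on $T$ with distances divided by $\ell b_n$ and with the measure $|T|^{-1}\sum_vw_v\delta_v$. We write $\bar\Theta(t)$ for the mean of $\Theta$ on $\cT^\alpha$ with distances multiplied by $t^{1-1/\alpha}$. This is a continuous function of $t$.

\subsubsection*{Step 1.}

\begin{prop}\label{prop:int}
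For each $x\in C$ and each continuous $f$ with compact support in $(0,\infty)$,
\[
a_n^{-1}\EE_x\big[f(|T|/n)\,\Theta_n(T)\big]\to\vp(x)\int f(t)\,\bar\Theta(t)\,\kappa t^{-1-1/\alpha}dt.
\]
\end{prop}

\begin{proof}
Fix $\lambda>0$, and let $s=\lambda/n$ and $y=\lambda^{1/\alpha}$. For a shape $\mathbf t$ with $k$ leaves and for $\theta_e\ge0$, set
\[
U_{\mathbf t}(x)=\EE_x\Big[e^{-s|T|}\sum_{v_1,\dots,v_k}\ \prod_{i\le k}Y_{v_i}\prod_ee^{-\theta_eh_e/b_n}\Big].
\]
The sum is over $k$-tuples of skeleton vertices, none an ancestor of another, that span a subtree of the skeleton of shape $\mathbf t$. Here $h_e$ is the number of skeleton generations along $e$, and the root edge may have length zero. We claim that $a_n^{-1}n^{-k}U_{\mathbf t}$ converges uniformly to $\vp$ times the right side of \eqref{eq:DLG}.

Let $\theta$ be the parameter of the root edge. Lemmas \ref{lem:pert} and \ref{lem:K} give, in operator norm,
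\[
\mathcal R:=(I-e^{-\theta/b_n}K_s)^{-1}=\frac{b_n}{\psi_*'(y)+\theta}\,(\Pi+o(1)).
\]
For $k=1$ we have $U_{\mathbf t}=\mathcal Rf_n$, where $f_n(x)=\EE_x[Ye^{-sY}\prod_{v\in\cL}(1-u_s(X_v))]$. These functions are uniformly bounded and $\tp(f_n)\to m$. Since $mb_n=na_n$, the claim follows. For $k\ge2$, let $\mathbf t_1,\dots,\mathbf t_j$ be the shapes above the first branch point. Then
\[
U_{\mathbf t}=(1+o(1))\,\mathcal R\,K_s^{(j)}[U_{\mathbf t_1},\dots,U_{\mathbf t_j}].
\]
The claim follows by induction from Lemma \ref{lem:K} and the identity $b_n\psi(a_n)=a_n$.

Take all $\theta_e=0$ and sum over shapes. The limit is $\vp(x)\mathbb N[\zeta^ke^{-\lambda\zeta}]$, which by \eqref{eq:tail} is also the limit of $a_n^{-1}n^{-k}\EE_x[|T|^ke^{-s|T|}]$. So the tuples left out of all the sums are negligible. By the continuity theorem in the variables $\theta_e$, we obtain
\begin{equation}\label{eq:lapk}
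a_n^{-1}\EE_x\big[e^{-s|T|}(|T|/n)^k\,\Theta_n(T)\big]\to\vp(x)\,\mathbb N\big[e^{-\lambda\zeta}\zeta^k\,\bar\Theta(\zeta)\big],
\end{equation}
but so far with each true distance replaced by $\ell$ times the skeleton distance between the corresponding blocks.

To remove this replacement, fix $\eps>0$. Call a vertex of $T$ \emph{bad} if it lies more than $\eps b_n$ above the root of its block, or if one of its skeleton ancestors $v$ has $|\hgt(v)-\ell g(v)|>\eps b_n$. We show that
\begin{equation}\label{eq:bad}
\EE_x\Big[e^{-s|T|}\sum_{v\text{ bad}}w_v\Big]=o(b_n).
\end{equation}
Blocks in skeleton generations above $Lb_n$ contribute at most $A\sum_{h>Lb_n}\|K_s^h\|\lesssim b_ne^{-cL}$. In the lower generations, the second kind of badness contributes $o(b_n)$ by \eqref{eq:mto} and \eqref{eq:lln}. The first kind contributes at most $\sum_{h\le Lb_n}M^hf'_n(x)$, where $f'_n(z)=\EE_z[\sum_{v\in B}w_v\one_{\{\hgt(v)>\eps b_n\}}]$. This is $o(b_n)$ by (PF), since $f'_n$ is uniformly bounded and $\tp(f'_n)\to0$. Letting $L\to\infty$ proves \eqref{eq:bad}.

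By \eqref{eq:bad} with $\lambda/2$ in place of $\lambda$, tuples containing a bad vertex are negligible in \eqref{eq:lapk}. In the other tuples, the last common ancestor of two of the points lies in the block of their last common skeleton ancestor. Its height is therefore between the heights of two consecutive skeleton ancestors, and the two notions of distance differ by $O(\eps b_n)$. So \eqref{eq:lapk} holds as written. It holds for every $\lambda>0$, and the continuity theorem in $\lambda$ completes the proof.
\end{proof}

\subsubsection*{Step 2.}

\begin{prop}\label{prop:lower}
If $x\in C$ and $d(x)=d$, then for every test functional,
\[
\liminf_{n\in\cN_x}\ \frac n{a_n}\,\EE_x[\Theta_n(T);\,|T|=n]\ \ge\ d\kappa\,\vp(x)\,\bar\Theta(1).
\]
\end{prop}

\begin{proof}
Fix $\rho\in(0,1/8)$ and $\delta,\delta'>0$, and let $h=\lfloor\delta b_n\rfloor$. For a skeleton vertex $v$ with $g(v)=h$, let $S_v=|T|-|T_v|$, and let $J_v$ be its number of siblings. Call $v$ \emph{good} if
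\[
\hgt(v)\le\rho b_n,\qquad \PP(S_v>\rho n\mid\cD_v)\le\rho,\qquad J_v\ge\delta'/a_n.
\]
This depends only on $\cD_v$. By \eqref{eq:lln}, \eqref{eq:Kh}, Lemmas \ref{lem:pert} and \ref{lem:K}, and \eqref{eq:damp}, for each fixed $y>0$ and large $n$,
\[
\EE^*_x[\hgt(v_h)]\lesssim\delta b_n,\qquad \EE_x^*[e^{-S_{v_h}/n}]\to e^{-\alpha\delta},\qquad \EE^*_x[(1-ya_n)^{J_{v_h}}]\lesssim e^{-c\delta y^{\alpha-1}}.
\]
Take $\delta$ sufficiently small given $\rho$, then $y$ large, and then $\delta'$ small. Markov's inequality shows that $\PP_x^*(v_h\text{ is good})\ge1-\rho$ for large $n$.

Let $v$ be good. Given $\cD_v$, the variable $S_v$ is a constant plus a sum of $J_v$ independent sizes. By Lemma \ref{lem:span} it lies in a coset of $d\mathbb Z$, and its characteristic function has modulus at most $\exp(-c\delta'a(|\theta|)/a_n)$ for $|\theta|\le\pi/d$. By Potter's bounds, $a(|\theta|)/a_n\gtrsim(n|\theta|)^{1/3}$ for $|\theta|\ge1/n$. Fourier inversion now shows that, for $j$ in this coset,
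\begin{equation}\label{eq:smooth}
\PP(S_v=j\mid\cD_v)=\frac dn\,q(j/n),
\end{equation}
where the linear interpolation $q\ge0$ is bounded and Lipschitz, with constants independent of $n$ and $\cD_v$.

Let $0\le\chi\le1$ be Lipschitz, equal to $1$ on $[-\rho,\rho]$ and to $0$ outside $[-2\rho,2\rho]$. Put $f(t)=(\chi q)(1-t)$. This random function is supported in $[1-2\rho,1+2\rho]$, and its integral lies between $1-\rho-o(1)$ and $1+o(1)$.

On $\{|T|=n\}$, at most one vertex of skeleton generation $h$ has $S_v\le2\rho n$. If that vertex is good, then $\Theta_n(T)\ge\Theta_n(T_v)-A\rho$, with $A$ depending only on $\Theta$. Hence
\[
\Theta_n(T)\one_{\{|T|=n\}}\ \ge\sum_{g(v)=h,\ v\text{ good}}\chi(S_v/n)\,\big(\Theta_n(T_v)-A\rho\big)\,\one_{\{S_v=n-|T_v|\}}.
\]
Given $\cD_v$, the variables $T_v$ and $S_v$ are independent. Since $n\in\cN_x$, the number $n-|T_v|$ almost surely lies in the coset that carries $S_v$. Let $\xi$ be the type of $v_h$. By \eqref{eq:mto} and \eqref{eq:smooth}, the expectation of the right side equals
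\begin{equation}\label{eq:conv}
\frac{d\,\vp(x)}n\ \EE_x^*\Big[\frac{\one_{\{v_h\text{ good}\}}}{\vp(\xi)}\ \EE_\xi\big[f(|T|/n)(\Theta_n(T)-A\rho)\big]\Big],
\end{equation}
where $f$ is held fixed in the inner expectation.

The functions $f$ range over a fixed relatively compact subset of $C([1/2,3/2])$. So for each $z\in C$, Proposition \ref{prop:int} applies under $\PP_z$ with an error $e_n(z)\to0$ that is uniform in $f$. By \eqref{eq:tail} the functions $e_n$ are uniformly bounded. The law of $\xi$ converges to $\vp\tp$ in total variation, so $\EE^*_x[e_n(\xi)]\to0$. Thus $n/a_n$ times \eqref{eq:conv} equals
\[
d\,\vp(x)\,\EE^*_x\Big[\one_{\{v_h\text{ good}\}}\int f(t)\big(\bar\Theta(t)-A\rho\big)\kappa t^{-1-1/\alpha}dt\Big]+o(1).
\]
Let $n\to\infty$ and then $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
Apply Proposition \ref{prop:lower} to $\Theta$ and to $1-\Theta$. Along any sequence on which \eqref{eq:llt} holds, we obtain $\EE_x[\Theta_n(T)\mid|T|=n]\to\bar\Theta(1)$. So \emph{Gromov-weak convergence holds along every sequence on which \eqref{eq:llt} holds}. Part (i) now follows from Proposition \ref{prop:llt}.

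For (iii), let $1+\epsilon_n$ be the ratio of the two sides of \eqref{eq:llt}. Proposition \ref{prop:lower} with $\Theta=1$ gives $\liminf\epsilon_n\ge0$. By \eqref{eq:tail}, the sums of the two sides of \eqref{eq:llt} over $\cN_x\cap(n,2n]$ are asymptotically equal. So the average of $|\epsilon_j|$ over this range tends to zero. Hence $\epsilon_n\to0$ along a subset of relative density one.
\end{proof}

\subsubsection*{Step 3.}

Put $Q(t)=\sup_{x\in C}\PP_x(H(T)>t)$. Let $\mathsf B_n(\eps,\tau)$ be the event that some vertex $v$ has $H(T_v)>6\eps b_n$ and $|T_v|\le\tau n$.

\begin{lemma}\label{lem:height}
Under {\rm(HT)}, for each $\eps>0$,
\[
\limsup_{n\to\infty}\frac{Q(\eps b_n)}{a_n}\lesssim\eps^{-1/(\alpha-1)},\qquad
\lim_{\tau\to0}\limsup_{n\to\infty}\frac1{a_n}\sup_{x\in C}\PP_x(\mathsf B_n(\eps,\tau),\,|T|\le n)=0.
\]
\end{lemma}

\begin{proof}
All bounds in this proof are uniform in $x\in C$. Let $t=\eps b_n$ and $s=\lambda/n$. By regular variation, (HT) gives $\sup_x\PP_x(D>t)=o(1/n)$. Let $\mathsf E$ be the event that some block has $D>t$. By \eqref{eq:Kh},
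\begin{equation}\label{eq:E}
\EE_x[e^{-s|T|};\mathsf E]\le\|(I-K_s)^{-1}\|\,o(1/n)=o(a_n).
\end{equation}
For $r>0$, let $\cL_r$ be the set of skeleton vertices of height at least $r$ whose skeleton parent has height less than $r$. By \eqref{eq:mto}, $\EE_x[\#\cL_r]\lesssim1$. Split $\cL_t$ according to whether $g(v)\le h$ or $g(v)>h$. Using \eqref{eq:lln} for the first part and \eqref{eq:Kh} for the second,
\[
\EE_x\Big[\sum_{v\in\cL_t}e^{-s(|T|-|T_v|)}\Big]\lesssim\frac ht+\|K_s^h\|.
\]
Take $h=\lfloor\delta b_n\rfloor$. For large $n$ the right side is at most $\delta/\eps+A\exp(-c\delta\lambda^{1-1/\alpha})$, which can be made arbitrarily small by choosing first $\delta$ and then $\lambda$. If $H(T)>3t$ and $\mathsf E$ fails, then some $v\in\cL_t$ has $H(T_v)>t$. So for each $\rho>0$ there is a $\lambda$ such that
\begin{equation}\label{eq:rec}
\EE_x[e^{-\lambda|T|/n};\,H(T)>3\eps b_n]\le\rho\,Q(\eps b_n)+o(a_n).
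\end{equation}

Define $\bar a$ by $\bar a(b_n)=a_n$, for real $n$. It varies regularly with index $-1/(\alpha-1)$. Take $\eps=1$ in \eqref{eq:rec} and add $u_{\lambda/n}\lesssim a_n$. This gives $Q(3r)\le\rho Q(r)+A\bar a(r)$ for all large $r$. With $\rho<3^{-1/(\alpha-1)}$, iteration yields $Q(r)\lesssim\bar a(r)$, which is the first assertion. Substituting it into \eqref{eq:rec}, where $\rho$ is arbitrary, we get
\begin{equation}\label{eq:thin}
\lim_{\tau\to0}\limsup_{n\to\infty}a_n^{-1}\sup_{x\in C}\PP_x(H(T)>3\eps b_n,\ |T|\le\tau n)=0.
\end{equation}

Finally, suppose that $\mathsf B_n(\eps,\tau)$ holds with witness $v$, that $\mathsf E$ fails and that $H(T)\le Lb_n$. Choose the integer $j\le L/\eps+1$ with $jt\in(\hgt(v),\hgt(v)+t]$. A longest line of descent from $v$ meets $\cL_{jt}$ at a vertex whose subtree has height more than $3t$ and size at most $\tau n$. Hence, by \eqref{eq:E},
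\[
\PP_x(\mathsf B_n(\eps,\tau),|T|\le n)\le o(a_n)+Q(Lb_n)+A\Big(\frac L\eps+1\Big)\sup_{z\in C}\PP_z(H(T)>3t,|T|\le\tau n).
\]
Divide by $a_n$, let $n\to\infty$, then $\tau\to0$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $\eps>0$. We first show that
\begin{equation}\label{eq:nothin}
\lim_{\tau\to0}\limsup_{n\in\cN_x}\PP_x(\mathsf B_n(\eps,\tau)\mid|T|=n)=0.
\end{equation}
Take $\rho\le\eps$, $\delta\le\rho$, $\delta'$ and $h$ as in the proof of Proposition \ref{prop:lower}. Let $\mathsf G$ be the event that there is a good vertex $v$ with $g(v)=h$ and $S_v\le2\rho n$. With $\Theta=1$, that proof bounds $\PP_x(\mathsf G,|T|=n)$ from below. Together with \eqref{eq:llt}, it shows that $\limsup_n\PP_x(\mathsf G^c\mid|T|=n)$ tends to zero with $\rho$.

Suppose that $\mathsf G$ and $\mathsf B_n(\eps,\tau)$ hold, with $|T|=n$ and $\tau<1/2$. The small subtree cannot contain $T_v$. So either $T_v$ itself satisfies $\mathsf B_n(\eps,\tau)$, or some vertex outside $T_v$ has height more than $6\eps b_n$.

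In the first case, condition on $\cD_v$ and $T_v$. By \eqref{eq:mto} and \eqref{eq:smooth}, the probability is at most
\[
\frac{A(\delta')}n\,\sup_{z\in C}\PP_z(\mathsf B_n(\eps,\tau),|T|\le n).
\]
By Lemma \ref{lem:height}, this is negligible compared with $a_n/n$ when $n\to\infty$ and then $\tau\to0$.

In the second case, condition on $\cD_v$ and everything outside $T_v$. By Proposition \ref{prop:llt}, $|T_v|$ takes the required value with probability $O(a_n/n)$. Since $\hgt(v)\le\eps b_n$, one of the $h$ blocks on the spine has $D>\eps b_n$, or one of the siblings has a subtree of height more than $\eps b_n$. The $\PP^*_x$-probability of this is at most
\[
Ah\sup_{z\in C}\EE_z\Big[Z\one_{\{D>\eps b_n\}}+Z\big(1\wedge ZQ(\eps b_n)\big)\Big].
\]
Now $Z\one_{\{D>\eps b_n\}}\le a_n^{-1}\one_{\{D>\eps b_n\}}+Z(1\wedge a_nZ)$. By (HT), (STAB) and Lemma \ref{lem:height}, the supremum is at most $A(\eps)/b_n$. So the second case has conditional probability at most $A(\eps)\delta$. Letting $\rho\to0$ proves \eqref{eq:nothin}.

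Let $t=\lfloor6\eps b_n\rfloor+1$, and suppose that $|T|=n$ and $\mathsf B_n(\eps,\tau)$ fails. The subtrees $T_v$ of height exactly $t$ are disjoint and each has size more than $\tau n$. With probability at least $1-\tau^{-1}(1-\tau)^k$, each of them contains one of $k$ sample points. In that case every vertex with $H(T_v)\ge t$ lies in the spanned subtree, so every vertex is within distance $t$ of it. This proves \eqref{eq:leaf}, and (ii) follows from (i).
\end{proof}

\section{Finite variance and continuous time}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:fv}]
Write $\bar w(x)=\EE_x[w]$ and $V(x)=\EE_x[\sum_{i\ne j}\vp_0(x_i)\vp_0(x_j)]$. Let $(\xi_k)$ be the spine chain, with expectation $\mathbf E_x$, and let $\tau_C$ be its first return time to $C$. The many-to-one formula gives, for $f\ge0$,
\begin{equation}\label{eq:green}
\EE_x\Big[\sum_{v\in B}f(X_v)\Big]=\vp_0(x)\,\mathbf E_x\Big[\sum_{k<\tau_C}\frac f{\vp_0}(\xi_k)\Big].
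\end{equation}
If $\tp_0(C)>0$, then Harris recurrence gives $\EE_x[\sum_{v\in\cL}\vp_0(X_v)]=\vp_0(x)$. Decomposing pairs at their last common ancestor, we find
\begin{equation}\label{eq:pairs}
\EE_x\Big[\sum_{v\ne v'\in\cL}\vp_0(X_v)\vp_0(X_{v'})\Big]=\EE_x\Big[\sum_{v\in B}V(X_v)\Big].
\end{equation}
Also $\EE_x[\sum_{v\in\cL}\hgt(v)\vp_0(X_v)]=\vp_0(x)\mathbf E_x[\tau_C]$.

The function $F=1+(1+\bar w+V)/\vp_0$ is integrable for the invariant law $\vp_0\tp_0$. By \cite[Chapter 14]{MeTw}, almost all of $E$ is then covered by countably many $F$-regular sets. These are sets on which $\mathbf E_x[\sum_{k<\tau_{C'}}F(\xi_k)]$ is bounded, for each fixed $C'$ of positive measure. Inside one of them choose a small set $C$ of positive measure on which $\vp_0$ is bounded above and away from zero. The whole of $C$ is petite for the chain watched on $C$. Replace $C$ by one of the cyclic classes of this chain. The watched chain is then aperiodic, and so uniformly ergodic \cite[Chapter 16]{MeTw}.

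Put $p=\tp_0(\vp_0\one_C)$. We have obtained (PF) with $\vp=\vp_0|_C$ and $\tp=\tp_0|_C/p$. By \eqref{eq:green} and \eqref{eq:pairs}, blocks are finite, (MOM) holds and $\sup_{x\in C}\EE_x[Z^2]<\infty$. Kac's formula and dominated convergence give
\[
\ell=1/p,\qquad m=m_0/p,\qquad \psi(a)\sim\sigma^2a^2/(2p).
\]
So (STAB) holds with $\alpha=2$, and
\[
a_n\sim\sigma^{-1}\sqrt{2m_0/n},\qquad \ell b_n\sim\sigma^{-1}\sqrt{2n/m_0},\qquad \kappa=1/(2\sqrt\pi).
\]
Any point of an $F$-regular set can be added to $C$ as a private root type. The first paragraph of the proof of Lemma \ref{lem:span}, applied to $(\xi_k)$, shows that $d(x)=d$ almost everywhere on $E$. Part (i) now follows from Theorem \ref{thm:main}(iii).

For (ii), \eqref{eq:unif} makes $(\xi_k)$ uniformly ergodic, so $\tau_C$ has an exponential tail, uniformly in the starting point. It also gives $M_0^{k_0}1\lesssim\vp_0$ for some $k_0$. Since $\vp_0$ and $M_01$ are bounded,
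\[
\sup_{x\in E}\EE_x\big[\#\{v\in B:\hgt(v)=k\}\big]\lesssim e^{-ck}.
\]
Thus $D$ has an exponential tail, and the first moments in (MOM) are bounded, uniformly on $E$. Decomposing pairs at their last common ancestor, and using the bound on $\EE_x[(w+N)^2]$, shows that $\EE_x[Y^2+Z^2]$ is bounded on $E$. So every point can be used as the root, (TAIL) holds with $\beta=0$, and (HT) holds. Apply Theorem \ref{thm:main}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HP}]
Take as vertices the particles alive at integer times, with their positions as types. The weight of a vertex at time $k$ is the number of deaths in $(k,k+1]$ among this particle and its descendants. This is a process of the kind considered above, and $M_0$ is the mean semigroup at time one. The bounds on $\gamma$ and $\mathcal E_x[N^2]$ imply that the weight and the number of children have bounded second moments.

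Started from $\tp_0$, the mean population is constant. So the mean number of deaths per unit time equals the mean number of births, which is $m_0$. Decomposing pairs at the time at which they split, and using the invariance of $\vp_0$ and $\tp_0$, shows that the two definitions of $\sigma^2$ agree. Theorem \ref{thm:fv}(ii) therefore applies.

The discrete tree is finite by Lemma \ref{lem:lap}, so its size is the total number of particles. Map each point of the continuous tree to its ancestor at the preceding integer time. This changes distances by a bounded amount and carries the deaths to the weights. The two trees therefore have the same scaling limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $E=\{0,1,2,\dots\}$ and $q_k=c\,2^{-3k/2}$ for $k\ge1$, with $\sum_kq_k<1$. With probability $q_k$, an individual of type $0$ has $2^k$ children of type $k$. With the remaining probability it has $0$, $1$ or $2$ children of type $0$, each number being equally likely. An individual of type $k\ge1$ has one child of type $0$ with probability $2^{-k}$, and no child otherwise.

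Up to normalisation, $\vp_0(k)=2^{-k}$ for $k\ge0$, $\tp_0(0)=1$ and $\tp_0(k)=2^kq_k$ for $k\ge1$. The hypotheses of Theorem \ref{thm:fv}(i) hold, and $d=1$. With $C=\{0\}$ we have $\EE_0[Z]=1$, $\EE_0[Z^2]<\infty$, $D\le2$ and $\PP_0(Y>n)=O(n^{-3/2})$.

Proposition \ref{prop:llt} gives $\PP_0(|T|=n)=O(n^{-3/2})$. For $n=2^k+1$, the tree is a star with $n$ vertices with probability at least $q_k(1-2^{-k})^{2^k}\ge q_k/4$. So the conditioned tree is a star with probability bounded away from zero, and it cannot converge to the CRT along these sizes. By Step 2, the first statement in \eqref{eq:fv} must fail along them too.
\end{proof}

\end{document}
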